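\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\f}{\mathbb F}

\begin{document}

\title[A Short Proof of the Hou--Pallozzi Lavorante Theorem]
{A Short Proof of the Hou--Pallozzi Lavorante Theorem on Permutation
Polynomials of $\f_{q^2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{finite field, palindrome, permutation polynomial, self-dual polynomial}
\subjclass[2020]{11T06, 11T55}

\begin{abstract}
Hou and Pallozzi Lavorante determined the permutation polynomials
$X^rh(X^{q-1})$ of $\f_{q^2}$ for which $X^rh(X)^{q-1}$ is a monomial function
on each coset of a given subgroup of the group of $(q+1)$st roots of unity. We
give a short proof of their theorem in its full generality. The central step
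becomes an instance of the uniqueness of division with remainder by a power of
$X$, which gives necessity and sufficiency together.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a prime power and let $\mu_{q+1}=\{x\in\f_{q^2}:x^{q+1}=1\}$. A
{\em permutation polynomial} (PP) of $\f_{q^2}$ is a polynomial over $\f_{q^2}$
that acts bijectively on this field. For a positive integer $r$ and
$h\in\f_{q^2}[X]$, a standard criterion (\cite{PL,Wang},
\cite[Lemma~2.1]{Z09}) reads
\begin{equation}\label{crit}
X^rh(X^{q-1})\text{ is a PP of }\f_{q^2}\ \Longleftrightarrow\
\begin{cases}
\gcd(r,q-1)=1,\text{ and}\\
X^rh(X)^{q-1}\text{ permutes }\mu_{q+1}.
\end{cases}
\end{equation}
The last condition is easy to test when $X^rh(X)^{q-1}$ is a monomial function
on $\mu_{q+1}$ \cite[Theorem~5.1]{Z13}, or on each coset of a subgroup
\cite{Lav,QY,ZYY}. Hou and Pallozzi Lavorante \cite[Theorem~2.3]{HPL} found all
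the PPs that arise in this way. The purpose of this note is to simplify the
proof of their theorem. (Numbers and comparisons refer to the arXiv version of
\cite{HPL}, which contains the only earlier proof known to us.)

We keep their notation. Fix $d\mid q+1$ and an element $\epsilon\in\mu_{q+1}$
of order $d$, and put $n=(q+1)/d$. The subgroup of order $n$ of $\mu_{q+1}$ has
the cosets
\[
A_k=\{x\in\mu_{q+1}:x^n=\epsilon^k\},\qquad 0\le k<d,
\]
whose subscripts are read modulo $d$. A {\em monomial function} on $A_k$ is a
map $x\mapsto\lambda x^e$ with $\lambda\in\mu_{q+1}$ and $e\in\mathbb Z$. Only
the values of $h$ on $\mu_{q+1}$ matter, so we take $\deg h\le q$ and write
\begin{equation}\label{h}
h(X)=\sum_{i=0}^{n-1}\sum_{j=0}^{d-1}a_{ij}X^{i+jn},\qquad
M_{ik}=\sum_{j=0}^{d-1}a_{ij}\epsilon^{jk}.
\end{equation}
Thus $h$ agrees with $\sum_iM_{ik}X^i$ on $A_k$.

The substance of the theorem is a description of the polynomials $L$ of degree
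less than $n$ whose conjugate reciprocal $\tilde L$ agrees with
$\lambda X^\tau L$ on $A_k$: they consist of at most two self-dual blocks. In
\cite[Lemma~2.1]{HPL}, the blocks are found by introducing the quotient of
$\tilde L-\lambda X^\tau L$ by $\epsilon^k-X^n$, proving that it is self-dual,
and matching overlapping ranges of coefficients in a diagram. A second diagram
bounds $\tau$, and a separate computation gives the converse. None of these
steps is needed below. We define the blocks at the outset, as the remainder and
quotient of $L$ on division by $X^{n-\tau}$. Multiplication by $x^\tau$ on
$A_k$ interchanges them, whereas passing to $\tilde L$ interchanges them and
reverses each. Comparing the two results finishes the argument.

Section~2 contains the complete proof, which quotes nothing except
\eqref{crit}. The simplification lies in Lemma~\ref{key}; the routine passage
from that lemma to the theorem follows \cite{HPL} and is written out in full.
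The section ends with an example and a count of the PPs in question.

\medskip
\noindent{\bf Remark.} The idea comes from combinatorics on words. If a word
$uv$ has reversal $vu$, then $u$ and $v$ are palindromes, because the reversal
is also $v^Ru^R$. See \cite[\S3]{GSS}, and \cite[\S5]{GSS} for a version with
an involution on the letters. Our proof adapts this argument to coefficient
sequences.

\section{The Characterization}

All polynomials have coefficients in $\f_{q^2}$, and $\deg 0=-\infty$. If
$f=\sum_ic_iX^i$ has degree $m\ge0$, put $\tilde f=\sum_ic_i^qX^{m-i}$; also
put $\tilde 0=0$. A nonzero $f$ is {\em self-dual} if $\tilde f$ is a constant
multiple of $f$. Since $x^q=x^{-1}$ on $\mu_{q+1}$, we have
\begin{equation}\label{conj}
f(x)^q=x^{-m}\tilde f(x)\qquad(x\in\mu_{q+1}).
\end{equation}

\begin{defn}[{\cite[Definition~2.2]{HPL}}]\label{def}
Let $0\le k<d$, $0\le t<n$, $\lambda\in\mu_{q+1}$, and let $\tau$ be an integer
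in $\{0\}\cup[n-t,t]$. The set $\mathcal L_k(t,\tau;\lambda)$ consists of the
polynomials $L$ that have no root in $A_k$ (that is, are coprime to
$X^n-\epsilon^k$) and satisfy the following.
\begin{itemize}
\item If $\tau=0$: $\deg L=t$ and $\tilde L=\lambda L$.
\item If $\tau>0$: $L=P+X^{n-\tau}Q$ for some $P,Q$ with
\[
\deg P=t-\tau,\quad \deg Q=t+\tau-n,\quad
\tilde P=\lambda P,\quad \tilde Q=\lambda\epsilon^kQ.
\]
\end{itemize}
\end{defn}

In both cases $\deg L=t$. Also $L(0)\ne0$, because $\tilde f(0)\ne0$ for every
$f\ne0$.

\begin{lem}\label{key}
Let $L$ have degree $t<n$ and no root in $A_k\cup\{0\}$. For $0\le\tau<n$ and
$\lambda\in\mu_{q+1}$, the following are equivalent.
\begin{itemize}
\item[(a)] $\tilde L(x)=\lambda x^\tau L(x)$ for all $x\in A_k$.
\item[(b)] $\tau\in\{0\}\cup[n-t,t]$ and $L\in\mathcal L_k(t,\tau;\lambda)$.
\end{itemize}
\end{lem}

\begin{proof}
Divide $L$ by $X^{n-\tau}$:
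\begin{equation}\label{cut}
L=P+X^{n-\tau}Q,\qquad \deg P<n-\tau.
\end{equation}
Here $P\ne0$ since $L(0)\ne0$, and $Q$ is zero or has degree $t+\tau-n<\tau$.
On $A_k$ we have $x^\tau L(x)=x^\tau P(x)+\epsilon^kQ(x)$. Polynomials of
degree less than $n$ that agree at $n$ points are equal, so (a) is equivalent
to
\begin{equation}\label{rot}
\tilde L=X^\tau\cdot\lambda P+\lambda\epsilon^kQ.
\end{equation}
As $\deg\tilde L=t$, this requires $\deg P=t-\tau$. But whenever
$\deg P=t-\tau$, reversing and conjugating the coefficients in \eqref{cut}
gives
\begin{equation}\label{rev}
\tilde L=X^\tau\cdot\tilde P+\tilde Q.
\end{equation}
The quotient and remainder of $\tilde L$ on division by $X^\tau$ are unique.
Comparing \eqref{rot} with \eqref{rev}, we see that (a) is equivalent to
\begin{equation}\label{pal}
\deg P=t-\tau,\qquad\tilde P=\lambda P,\qquad\tilde Q=\lambda\epsilon^kQ.
\end{equation}

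This is a restatement of (b). Indeed, for $\tau=0$ we have $P=L$ and $Q=0$. For
$\tau>0$, \eqref{pal} gives $P\ne L$, so $Q\ne0$; the degrees $t-\tau$ and
$t+\tau-n$ are then nonnegative, and (b) holds. Conversely, the pair $P,Q$ in
Definition~\ref{def} is the pair in \eqref{cut}, since $t-\tau<n-\tau$.
\end{proof}

\begin{thm}[{\cite[Theorem~2.3]{HPL}}]\label{main}
Let $r$ be a positive integer and let $h$ and $M_{ik}$ be as in \eqref{h}. In
order that $X^rh(X^{q-1})$ be a PP of $\f_{q^2}$ and that $X^rh(X)^{q-1}$ be a
monomial function on each of $A_0,\dots,A_{d-1}$, the following three
conditions are necessary and sufficient.
\begin{itemize}
\item[(i)] For every $0\le k<d$,
\[
\sum_iM_{ik}X^i=X^{s_k}L_k\quad\text{with}\quad
L_k\in\mathcal L_k(t_k,\tau_k;\lambda_k),
\]
for some integers $s_k,t_k\ge0$ with $s_k+t_k<n$, some
$\tau_k\in\{0\}\cup[n-t_k,t_k]$, and some $\pi(k)\in\mathbb Z/d\mathbb Z$ and
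$\lambda_k\in A_{\pi(k)}$.
\item[(ii)] The integer $r$ is coprime to $q-1$, and each
$e_k:=r-2s_k-t_k+\tau_k$ is coprime to $n$.
\item[(iii)] The residues $\pi(k)+e_kk$, $0\le k<d$, are distinct modulo $d$.
\end{itemize}
\end{thm}

\begin{proof}
If $h$ has a root in $\mu_{q+1}$, then $X^rh(X^{q-1})$ is not a PP by
\eqref{crit}, and (i) fails as well. So assume it has none, and put
$g(x)=x^rh(x)^{q-1}$. Write $\sum_iM_{ik}X^i=X^{s_k}L_k$ with $L_k(0)\ne0$, and
let $t_k=\deg L_k$. These are the only candidates for $s_k,t_k,L_k$ in (i).
We have $s_k+t_k<n$, the polynomial $L_k$ has no root in $A_k$, and
\eqref{conj} gives
\[
g(x)=x^{r-2s_k-t_k}\,\tilde L_k(x)/L_k(x)\qquad(x\in A_k).
\]
Since $x^n=\epsilon^k$ on $A_k$, every monomial function on $A_k$ can be
written as $\lambda_kx^{r-2s_k-t_k+\tau_k}$ with $\lambda_k\in\mu_{q+1}$ and
$0\le\tau_k<n$. By Lemma~\ref{key}, $g$ equals this function on $A_k$ exactly
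when $\tau_k\in\{0\}\cup[n-t_k,t_k]$ and
$L_k\in\mathcal L_k(t_k,\tau_k;\lambda_k)$. Hence $g$ is a monomial function on
every $A_k$ if and only if (i) holds, and then $g(x)=\lambda_kx^{e_k}$ on
$A_k$.

In that case $g(x)^n=\epsilon^{\pi(k)+e_kk}$ on $A_k$, so $g$ sends $A_k$ into
$A_{\pi(k)+e_kk}$. Both sets are cosets of a cyclic group of order $n$, so it
does so bijectively exactly when $\gcd(e_k,n)=1$. Therefore the right side of
\eqref{crit} is equivalent to (ii) and (iii).
\end{proof}

\begin{exmp}
To see Lemma~\ref{key} at work, take $n=8$, $\tau=4$ and
$L=c_0+c_1X+\dots+c_6X^6$ with $c_0c_6\ne0$. The two sides of \eqref{rot} have
the coefficients
\[
\begin{array}{cccc|cccc}
c_6^q&c_5^q&c_4^q&c_3^q&c_2^q&c_1^q&c_0^q&0\\[2pt]
\lambda\epsilon^kc_4&\lambda\epsilon^kc_5&\lambda\epsilon^kc_6&0&
\lambda c_0&\lambda c_1&\lambda c_2&\lambda c_3
\end{array}
\]
The rows agree exactly when $c_3=0$ and the blocks $P=c_0+c_1X+c_2X^2$ and
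$Q=c_4+c_5X+c_6X^2$ satisfy $\tilde P=\lambda P$ and
$\tilde Q=\lambda\epsilon^kQ$.
\end{exmp}

\begin{rmk}
Fix $r$ coprime to $q-1$. In \cite[\S2]{HPL}, the number of polynomials $h$
satisfying Theorem~\ref{main} is expressed through the cardinalities
$|\mathcal L_0(t,\tau;1)|$, which are left open for $\tau>0$. We do not
determine these individually, but the total is
\[
d!\,\bigl(n\varphi(n)\bigr)^d\,(q-1)^{q+1},
\]
where $\varphi$ is Euler's function. Indeed, the functions $\lambda x^e$ with
$\lambda\in\mu_{q+1}$ and $0\le e<n$ are distinct on $A_k$. Such a function is
a bijection onto $A_l$ exactly when $\gcd(e,n)=1$ and $\lambda\in A_{l-ek}$. So
there are $d!\,(n\varphi(n))^d$ permutations $g$ of $\mu_{q+1}$ that are
monomial on every $A_k$. (For $\f_q^*$ in place of $\mu_{q+1}$, this count is
contained in the wreath product description of \cite{BW}.) Given $g$, the
equation $h(x)^{q-1}=x^{-r}g(x)$ allows $q-1$ values of $h(x)$ at each
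$x\in\mu_{q+1}$. Every choice of these $q+1$ values is interpolated by exactly
one $h$ of degree at most $q$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BW}
A. Bors and Q. Wang, {\it Generalized cyclotomic mappings: Switching between
polynomial, cyclotomic, and wreath product form}, arXiv:2103.00664.

\bibitem{GSS}
C. Guo, J. Shallit, A. M. Shur, {\it On the combinatorics of palindromes and
antipalindromes}, arXiv:1503.09112.

\bibitem{HPL}
X. Hou and V. Pallozzi Lavorante, {\it A general construction of permutation
polynomials of $\f_{q^2}$}, Finite Fields Appl. {\bf 89} (2023), Article
102193; arXiv:2204.01545.

\bibitem{Lav}
V. Pallozzi Lavorante, {\it New families of permutation trinomials constructed
by permutations of $\mu_{q+1}$}, arXiv:2105.12012.

\bibitem{PL}
Y. H. Park and J. B. Lee, {\it Permutation polynomials and group permutation
polynomials}, Bull. Austral. Math. Soc. {\bf 63} (2001), 67--74.

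\bibitem{QY}
X. Qin and L. Yan, {\it Constructing permutation trinomials via monomials on
the subsets of $\mu_{q+1}$}, Appl. Algebra Engrg. Comm. Comput.,
DOI:10.1007/s00200-021-00505-8.

\bibitem{Wang}
Q. Wang, {\it Cyclotomic mapping permutation polynomials over finite fields},
in {\it Sequences, Subsequences, and Consequences}, Lecture Notes in Comput.
Sci., vol. 4893, Springer, Berlin, 2007, pp. 119--128.

\bibitem{ZYY}
D. Zheng, M. Yuan, L. Yu, {\it Two types of permutation polynomials with
special forms}, Finite Fields Appl. {\bf 56} (2019), 1--16.

\bibitem{Z09}
M. E. Zieve, {\it On some permutation polynomials over $\f_q$ of the form
$x^rh(x^{(q-1)/d})$}, Proc. Amer. Math. Soc. {\bf 137} (2009), 2209--2216.

\bibitem{Z13}
M. E. Zieve, {\it Permutation polynomials on $\f_q$ induced from R\'edei
function bijections on subgroups of $\f_q^*$}, arXiv:1310.0776.

\end{thebibliography}

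\end{document}
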